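\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1,T2A]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tar}{\text{Ч}}

\begin{document}

\title[The error term in the Tchoukaillon array]{The error term in the
Tchoukaillon array and a conjecture of Erd\H{o}s and Jabotinsky}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Tchoukaillon array $(\Tar_{i,j})$ arranges the positive integers in a
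quadrant, with the Tchoukaillon numbers along one edge and the Flavius Josephus
sieve along the other. Li recently proved Beluhov's asymptotic formula for its
entries with error $O(N^{4/3})$, where $N=i+j+1$, and conjectured that the error
is $O(N)$. We show that, uniformly in $i$ and $j$,
\[
  \Tar_{i,j}=\frac{(\pi i+2j+2)^2}{4\pi}+O_\eps\big(N^{110/97+\eps}\big),
  \qquad \tfrac{110}{97}=1.134\ldots.
\]
We also find the exact size of the error in mean square, which has order
$N\sqrt{\log N}$. More precisely, the deviation of $\sqrt{\Tar_{i,j}}$ from its
linear approximation has mean square asymptotic to $\frac1{144}\log N$ over the
whole array, and to $\frac1{60}\log N$ along each fixed row or column. Hence Li's
conjecture is false. So is the estimate $n^2/\pi+O(n)$ for the $n$th Tchoukaillon
number, which Erd\H{o}s and Jabotinsky conjectured in 1958 and Broline and Loeb
stated as a theorem in 1995.
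\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Mancala solitaire}
Tchoukaillon is played with stones in pits $1,2,3,\dots$ lying next to a store.
When pit $k$ contains exactly $k$ stones it may be emptied, one stone going to
each lower pit and the last to the store. For every number of stones there is
exactly one position from which the board can be cleared \cite{BL}. The least
number of stones for which this position reaches pit $n$ is the
\emph{Tchoukaillon number} $\Tar_n$. The sequence begins $1,2,4,6,10,12,18,22$.

\subsection{The Tchoukaillon array}
These numbers form the top row of an array described by Knuth
\cite[\S7.5.1, Exercise~13]{Knuth}; we use the notation of \cite{Li}. The array
$\Tar^{(n)}$ of order $n$ has rows $i\ge0$ and columns $0\le j<n$. One starts
from $\Tar^{(1)}_{q,0}=q+1$ and sets, for $q\ge0$ and $0\le r<n$,
\begin{equation}\label{eq:recursion}
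  \Tar^{(n+1)}_{qn+r,\,j}=
    \begin{cases}
      \Tar^{(n)}_{q(n+1)+r,\,j}, & j+r<n,\\[2pt]
      \Tar^{(n)}_{q(n+1)+r+1,\,j-1}, & j+r\ge n.
    \end{cases}
\end{equation}
The entry in cell $(i,j)$ is the same for all $n>i+j$, and this common value is
$\Tar_{i,j}$. Row $0$ is given by $\Tar_{0,j}=\Tar_{j+1}$, and column $0$ is the
Flavius Josephus sieve $1,3,7,13,19,27,\dots$. Put
\[
  N:=i+j+1,\qquad L_{i,j}:=\frac{\sqrt\pi}{2}\,i+\frac{j+1}{\sqrt\pi},\qquad
  E_{i,j}:=\sqrt{\Tar_{i,j}}-L_{i,j}.
\]
Then $L_{i,j}\asymp N$ and $L_{i,j}^2=(\pi i+2j+2)^2/(4\pi)$. This paper is about
the size of $E_{i,j}$.

\subsection{Known results}
The exponent $4/3$ occurs in three earlier theorems.
\begin{enumerate}[label=\textup{(K\arabic*)},leftmargin=3em]
\item \emph{Row $0$.} Erd\H{o}s and Jabotinsky \cite{EJ} proved
$\Tar_n=n^2/\pi+O(n^{4/3})$, and conjectured that the error is $O(n)$.
\item \emph{Column $0$.} Andersson \cite{Andersson} proved
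$\Tar_{i,0}=\pi i^2/4+O(i^{4/3})$.
\item \emph{The whole array.} Settling a conjecture of Beluhov, Li \cite{Li}
proved $\Tar_{i,j}=L_{i,j}^2+O(N^{4/3})$, that is, $E_{i,j}=O(N^{1/3})$.
Computations led Li to conjecture that $E_{i,j}=O(1)$.
\end{enumerate}
The Erd\H{o}s--Jabotinsky conjecture is stated as a theorem by Broline and Loeb
\cite[Theorem~9]{BL}, and is quoted as such in \cite{Li}. Their argument divides
the pits into runs, counts the stones in the $m$th run up to an error of order
$n/\sqrt m$, and then adds the main terms. The sum of the errors is not
estimated. We shall see that the statement itself is incorrect.

\subsection{The error term and our results}
Our first theorem lowers the exponent in all of (K1)--(K3). Exponent pairs are
recalled in \S\ref{sec:pointwise}.

\begin{theorem}\label{thm:main}
For every $\eps>0$, uniformly in $i,j\ge0$,
\begin{equation}\label{eq:main}
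  \Tar_{i,j}=\frac{(\pi i+2j+2)^2}{4\pi}+O_\eps\big(N^{110/97+\eps}\big).
\end{equation}
More generally, if $(\kappa,\kappa+\frac12)$ is an exponent pair with $\kappa>0$,
then $E_{i,j}\ll_\kappa N^{\kappa/(1+\kappa)}\log 2N$.
\end{theorem}

The exponent pair conjecture would thus give the error $O(N^{1+\eps})$ in
\eqref{eq:main}. In mean square we obtain an unconditional asymptotic formula.

\begin{theorem}\label{thm:square}
As $Q\to\infty$,
\begin{equation}\label{eq:bulk}
  \frac1{Q^2}\sum_{0\le i,j<Q}E_{i,j}^2\sim\frac{\log Q}{144}.
\end{equation}
For each fixed row $i_0$ and each fixed column $j_0$,
\begin{equation}\label{eq:edge}
  \frac1Q\sum_{0\le j<Q}E_{i_0,j}^2\sim\frac{\log Q}{60},\qquad
  \frac1Q\sum_{0\le i<Q}E_{i,j_0}^2\sim\frac{\log Q}{60}.
\end{equation}
\end{theorem}

By Chebyshev's inequality, the error in \eqref{eq:main} is therefore
$O(N(\log N)^{1/2+\eps})$ outside a set of cells of density zero. In the other
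direction, both conjectures above fail.

\begin{corollary}[No linear error term]\label{cor:false}
The deviation $E_{i,j}$ is unbounded on every row and every column. Moreover,
\[
  \limsup_{n\to\infty}\frac{\abs{\Tar_n-n^2/\pi}}{n\sqrt{\log n}}
  \ge\frac1{\sqrt{15\pi}}.
\]
\end{corollary}

Li also showed that the region $\{\Tar_{i,j}\le V\}$ differs from a triangle only
in a strip of width $O(V^{1/6})$. We can bound this width from both sides.

\begin{corollary}[Width of the contours]\label{cor:contour}
Let $\Delta(V)$ be the infimum of all $\Delta\ge0$ for which
\[
  \{L_{i,j}\le\sqrt V-\Delta\}\subseteq\{\Tar_{i,j}\le V\}\subseteq
  \{L_{i,j}\le\sqrt V+\Delta\}.
\]
Then $\Delta(V)\ll_\eps V^{13/194+\eps}$ for $V\ge1$, and
$\limsup_{V\to\infty}\Delta(V)/\sqrt{\log V}\ge1/\sqrt{120}$.
\end{corollary}

\subsection{Method and intuition}
We start from Li's description of an entry by a system of nearest-integer
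roundings. It can be written as the single recurrence
$U_{n+1}=U_{n-1}+\langle U_n/n\rangle$, where $\langle t\rangle=\floor{t+\frac12}$.
In \cite{Li} the rounding errors $\delta_n$ are bounded in absolute value. We keep
their signs, and obtain
\[
  E_{i,j}=\sum_{n\le N}\frac{\delta_n}{\sqrt{8n}}+O(1).
\]
Since $U_n/n\approx L_{i,j}\sqrt{2/n}$, this resembles the error term of a lattice
point problem. The obstacle is feedback: each $\delta_n$ depends discontinuously
on all the earlier ones.

The feedback can be controlled because $\langle\cdot\rangle$ is monotone. On a
dyadic range of $n$, the true roundings lie between the roundings of two
translates of one smooth sequence, and this loses only a constant factor.
Exponential sum estimates then give Theorem~\ref{thm:main}. A finer form of the
same comparison shows that the total effect of the feedback is bounded in mean
square.

The constants in Theorem~\ref{thm:square} arise as follows. Only the terms with
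$n$ up to about $N^{2/3}$ matter. Over the whole array they are nearly
uncorrelated, and each $\delta_n$ has variance about $\frac1{12}$, which gives
$\frac1{12}\cdot\frac18\cdot\frac23=\frac1{144}$. Along a fixed row or column,
consecutive terms pair up, and further correlations appear for $n>N^{2/5}$. These
raise the constant to $\frac1{60}$.

In \S\ref{sec:recurrence} we rederive what we need from \cite{Li}, and in
\S\ref{sec:formula} we prove the formula for $E_{i,j}$. The comparison is in
\S\ref{sec:compare}, and Theorem~\ref{thm:main} follows in \S\ref{sec:pointwise}.
Theorem~\ref{thm:square} occupies \S\S\ref{sec:mean}--\ref{sec:variance}, and the
corollaries are deduced in \S\ref{sec:cor}.

We write $e(t)=e^{2\pi\sqrt{-1}\,t}$, and under a summation sign $n\sim T$ means
$T\le n<2T$. A \emph{progression} is always a finite arithmetic progression of
integers with difference $2$. Implied constants may depend on $\eps$ and on the
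exponent pair in use. We assume throughout that $N$ is large.

\section{The rounding recurrence}\label{sec:recurrence}

Fix a cell $(i,j)$ and let $M=\Tar_{i,j}$. Define
\begin{equation}\label{eq:U}
  U_0=i,\qquad U_1=N,\qquad U_{n+1}=U_{n-1}+\langle U_n/n\rangle\quad(n\ge1).
\end{equation}
The next lemma repackages the trace recurrence, the two-sided estimate and the
width recurrence of \cite[\S\S2--4]{Li}. We include a short proof.

\begin{lemma}[Reading off the entry]\label{lem:read}
For every odd $n\ge1$,
\begin{equation}\label{eq:read}
  0\le U_{n+1}-U_n<\frac{U_n}{n},\qquad
  M=\frac{U_n^2}{2n}+O\Big(n+\frac{U_n^2}{n^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1 (the trace).}
Let $M$ lie in row $X_k$ and column $Y_k-X_k-1$ of $\Tar^{(k)}$. Then
$(X_1,Y_1)=(M-1,M)$, $(X_k,Y_k)=(i,N)$ for $k\ge N$, and
\begin{equation}\label{eq:gap}
  1\le Y_k-X_k\le k.
\end{equation}
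By \eqref{eq:recursion}, the value in cell $(qk+s,J)$ of $\Tar^{(k-1)}$, where
$0\le s<k$, moves to cell $(qk+s-q,J)$ of $\Tar^{(k)}$ if $s+J+1<k$, and to cell
$(qk+s-q-1,J+1)$ otherwise. In both cases
\[
  X_k=X_{k-1}-a_k,\quad Y_k=Y_{k-1}-b_k,\qquad\text{where}\quad
  a_k=\floor{Y_{k-1}/k},\quad b_k=\floor{X_{k-1}/k}.
\]
Thus $k(X_k+Y_k)$ exceeds $(k-1)(X_{k-1}+Y_{k-1})$ by the sum of the remainders
of $X_{k-1}$ and $Y_{k-1}$ modulo $k$. It follows that
\begin{equation}\label{eq:mass}
  k(X_k+Y_k)=2M+O(k^2).
\end{equation}

\emph{Step 2 (the widths).}
The sequences $a_k,b_k$ are nonincreasing and vanish for $k>N$, and
$a_k-b_k\in\{0,1\}$ by \eqref{eq:gap}. Hence the numbers
$R_m=1+\#\{k\ge2:a_k\ge m\}$ and $S_m=1+\#\{k\ge2:b_k\ge m\}$ satisfy
$R_1\ge S_1\ge R_2\ge S_2\ge\cdots$, and
\[
  X_k=i+\sum_{r\ge1}\max(R_r-k,0),\qquad Y_k=N+\sum_{r\ge1}\max(S_r-k,0).
\]
Put $U'_{2m}=i+\sum_{r\le m}R_r$ and $U'_{2m-1}=N+\sum_{r<m}S_r$. Then
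\begin{equation}\label{eq:XYU}
  X_k=U'_{2m}-mk,\qquad Y_k=U'_{2m-1}-(m-1)k\qquad(k\in\{R_m,S_m\}).
\end{equation}
We claim that
\[
  m(k-1)<Y_k<m(k+1)\ \text{ if }k=R_m,\qquad
  m(k-1)\le X_k<m(k+1)\ \text{ if }k=S_m.
\]
The upper bounds say that $a_{k+1}<m$ and $b_{k+1}<m$ respectively. The lower
bounds are trivial for $k=1$. For $k\ge2$, \eqref{eq:gap} gives
\[
  Y_k\ge Y_{k-1}-\floor{(Y_{k-1}-1)/k},\qquad
  X_k\ge X_{k-1}-\floor{(X_{k-1}+k-1)/k}.
\]
The right sides are nondecreasing functions of the integers $Y_{k-1}$ and
$X_{k-1}$. Since $Y_{k-1}\ge mk$ when $k=R_m$, and $X_{k-1}\ge mk$ when $k=S_m$,
the claim follows. Together with \eqref{eq:XYU} it says that
$R_m=\langle U'_{2m-1}/(2m-1)\rangle$ and $S_m=\langle U'_{2m}/(2m)\rangle$. So
$U'$ satisfies \eqref{eq:U}, and $U'=U$.

\emph{Step 3 (conclusion).}
Let $n=2m-1$ and $k=R_m=\langle U_n/n\rangle\ge1$. By \eqref{eq:gap} and
\eqref{eq:XYU} we have $0\le U_{n+1}-U_n\le k-1<U_n/n$, and
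\[
  k(X_k+Y_k)=k(2U_n-nk)+O(k^2)
  =\frac{U_n^2}{n}-n\Big(k-\frac{U_n}n\Big)^2+O(k^2).
\]
Now compare with \eqref{eq:mass}.
\end{proof}

\section{The Wallis modes and a formula for the error}\label{sec:formula}

Let $\psi(t)=\langle t\rangle-t$ and $\delta_n=\psi(U_n/n)$, so that
$U_{n+1}=U_{n-1}+U_n/n+\delta_n$. Without the errors $\delta_n$ the recurrence is
\begin{equation}\label{eq:linear}
  v_{n+1}=v_{n-1}+v_n/n.
\end{equation}
Its solutions are spanned by the two Wallis modes of \cite[\S5]{Li}. Let
$c_m=4^{-m}\binom{2m}m$ and $w_m=1/(2mc_m)$, and put
$\beta_n=c_{\lfloor n/2\rfloor}$ and $\omega_n=w_{\lceil n/2\rceil}$. For real
$x,y$ we call
\[
  f_n=x\beta_n+y\omega_n\qquad(n\ge1)
\]
a \emph{profile}. From $2mc_m=(2m-1)c_{m-1}$ one checks that $v_0=y$, $v_n=nf_n$
solves \eqref{eq:linear}. The \emph{profile of the cell} $(i,j)$ is the one with
$(x,y)=(j+1,i)$; it has $v_0=U_0$ and $v_1=U_1$. A profile has \emph{size $N$} if
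$x,y\ge0$ and $x+y\asymp N$.

By Stirling's formula, for $\operatorname{Re}z\ge1$,
\begin{equation}\label{eq:stirling}
  c(z):=\frac{\Gamma(z+\frac12)}{\sqrt\pi\,\Gamma(z+1)}
  =\frac1{\sqrt{\pi(z+\frac14)}}
   \Big(1-\frac1{64(z+\frac14)^2}+O(|z|^{-3})\Big).
\end{equation}
We have $c_m=c(m)$ and $w_m=\frac\pi2c(m-\frac12)$. With $p_n=2n+(-1)^n$ and
$q_n=2n-(-1)^n$, this gives
\begin{equation}\label{eq:modes}
  \beta_n=\frac2{\sqrt{\pi p_n}}\Big(1-\frac1{4p_n^2}+O(n^{-3})\Big),\qquad
  \omega_n=\sqrt{\frac\pi{q_n}}\Big(1-\frac1{4q_n^2}+O(n^{-3})\Big).
\end{equation}
One combination of the modes has no leading term, and it supplies the weights of
the rounding errors. Put $g_0=1/\sqrt\pi$ and
\begin{equation}\label{eq:g}
  g_n=(-1)^nn\Big(\frac{\omega_n}{\sqrt\pi}-\frac{\sqrt\pi}2\beta_n\Big)
  =\frac1{\sqrt{8n}}+O(n^{-3/2})\qquad(n\ge1).
\end{equation}
Since $(-1)^ng_n$ solves \eqref{eq:linear}, we have $g_{n+1}=g_{n-1}-g_n/n$. Define
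\[
  \Lambda_n=g_nU_{n+1}+g_{n+1}U_n .
\]

\begin{lemma}[Formula for the error]\label{lem:formula}
We have $\Lambda_0=L_{i,j}$, $\Lambda_n-\Lambda_{n-1}=g_n\delta_n$ for $n\ge1$, and
\begin{equation}\label{eq:formula}
  E_{i,j}=\Lambda_N-\Lambda_0+O(1)=\sum_{n\le N}\frac{\delta_n}{\sqrt{8n}}+O(1).
\end{equation}
Moreover $U_n\asymp N\sqrt n$ for odd $n\le N$.
\end{lemma}

\begin{proof}
The value of $\Lambda_0$ follows from $g_1=\sqrt\pi/2-1/\sqrt\pi$. Next,
\[
  \Lambda_n-\Lambda_{n-1}=g_n(U_{n+1}-U_{n-1})+(g_{n+1}-g_{n-1})U_n=g_n\delta_n.
\]
So $\Lambda_n=L_{i,j}+O(\sqrt n)\asymp N$ for $n\le N$. For odd $n$,
\eqref{eq:read} and \eqref{eq:g} give $\Lambda_n=(1+O(1/n))U_n/\sqrt{2n}$. This
proves $U_n\asymp N\sqrt n$ except for bounded $n$, where it is clear from
\eqref{eq:U}. Finally, let $n$ be the odd one of $N-1$ and $N$. Then
\eqref{eq:read} gives $M=U_n^2/(2n)+O(N)$, whence
$\sqrt M=U_n/\sqrt{2n}+O(1)=\Lambda_N+O(1)$.
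\end{proof}

\section{A comparison principle}\label{sec:compare}

The monotonicity of $\langle\cdot\rangle$ can be written as
\begin{equation}\label{eq:mono}
  \psi(t+s)+s\le\psi(t+s')+s'\qquad(s\le s').
\end{equation}
For a profile $f$ and an interval $I$, define the \emph{discrepancy}
\[
  D_f(I)=\sup_{s,A}\Big|\sum_{n\in A}\psi(f_n+s)\Big|,
\]
where $s$ runs over the reals and $A$ over the progressions in $I$. This quantity
does not involve the sequence $U$, yet it controls the distance from $U$ to the
profile.

\begin{lemma}[Comparison]\label{lem:compare}
Let $1\le a<b\le2a$ be integers, let $I=[a,b]$, and let $f$ be any profile. Put
$P_n=U_n-nf_n$ and $P^*=\max_{n\in I}|P_n|$. If $n,n'\in I$ have the same parity,
then
\begin{equation}\label{eq:osc}
  |P_n-P_{n'}|\le D_f(I)+\frac{b-a}{2a}P^*.
\end{equation}
Consequently
\begin{equation}\label{eq:absorb}
  \Big(1-\frac{b-a}{2a}\Big)P^*\le\max(|P_a|,|P_{a+1}|)+D_f(I).
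\end{equation}
\end{lemma}

\begin{proof}
Let $s=P^*/a$. For $a<\nu<b$ we have
$P_{\nu+1}-P_{\nu-1}=\langle f_\nu+P_\nu/\nu\rangle-f_\nu$ and $|P_\nu/\nu|\le s$.
Therefore
\[
  \psi(f_\nu-s)-s\le P_{\nu+1}-P_{\nu-1}\le\psi(f_\nu+s)+s.
\]
If $n'<n$, sum this over $\nu=n'+1,n'+3,\dots,n-1$. There are at most $(b-a)/2$
terms, so \eqref{eq:osc} follows. For \eqref{eq:absorb}, choose $n$ with
$|P_n|=P^*$ and take $n'\in\{a,a+1\}$.
\end{proof}

By choosing a new profile at each dyadic scale we can remove the initial terms in
\eqref{eq:absorb}.

\begin{lemma}[Restarting]\label{lem:restart}
For every odd $a\le N$ there is a profile $f$ of size $N$ such that
\[
  |\Lambda_n-\Lambda_a|\ll a^{-1/2}D_f([a,2a])\qquad(a\le n<2a).
\]
\end{lemma}

\begin{proof}
Write $a=2m-1$. Every profile satisfies $f_a=xc_{m-1}+yw_m$ and
$(a+1)f_{a+1}-af_a=yw_m$. So we get $P_a=P_{a+1}=0$ by choosing
\[
  yw_m=U_{a+1}-U_a,\qquad xc_{m-1}=U_a/a-(U_{a+1}-U_a).
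\]
Here $x,y\ge0$ by \eqref{eq:read}, and $x+y\asymp U_a/\sqrt a\asymp N$ by
Lemma~\ref{lem:formula}. Now \eqref{eq:absorb} with $b=2a$ gives
$P^*\le2D_f([a,2a])$. For a solution $v$ of \eqref{eq:linear}, the computation in
Lemma~\ref{lem:formula} shows that $g_nv_{n+1}+g_{n+1}v_n$ is constant. Hence
$\Lambda_n-\Lambda_a=g_nP_{n+1}+g_{n+1}P_n\ll P^*/\sqrt a$.
\end{proof}

\section{Proof of the pointwise estimate}\label{sec:pointwise}

We use two standard tools. The first is the theory of exponent pairs
\cite[Ch.~3]{GK}. A pair $(\kappa,\lambda)$ with
$0\le\kappa\le\frac12\le\lambda\le1$ is an \emph{exponent pair} if for each
$\sigma>0$ there are $r_0$ and $\eta_0>0$ with the following property. Suppose
that, on an interval $I\subseteq[T,2T]$, the function $\pm\phi'$ and its first
$r_0$ derivatives agree with those of $Zt^{-\sigma}$, for some $Z>0$, up to
relative error $\eta_0$. Then
\[
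  \sum_{m\in I}e(\phi(m))\ll(ZT^{-\sigma})^\kappa T^\lambda+T^\sigma/Z.
\]
If $ZT^{-\sigma}$ is below a small constant, the first term can be omitted by the
Kusmin--Landau inequality \cite[Theorem~2.1]{GK}. The pairs $(\frac12,\frac12)$
and $(\frac16,\frac23)$ are classical. Bourgain \cite{Bourgain} proved that
$(\frac{13}{84}+\eps,\frac{55}{84}+\eps)$ is an exponent pair for all small
$\eps>0$.

The second tool is Vaaler's approximation \cite{Vaaler}, \cite[Appendix]{GK} to
the function $\psi$, whose Fourier series is
$\sum_{h\ge1}(-1)^h\sin(2\pi ht)/(\pi h)$. For each integer $J\ge1$ there are real
trigonometric polynomials $\psi^*_J$ and $\chi_J$ of degree at most $J$ such that
\begin{equation}\label{eq:vaaler}
  |\psi(t)-\psi_J^*(t)|\le\chi_J(t)\qquad\text{for all real }t.
\end{equation}
The coefficients of $\chi_J$ are $O(1/J)$. The polynomial $\psi^*_J$ has no
constant term, and for $|h|\le J$ its $h$th coefficient differs from that of $\psi$
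by $O(1/J)$. In particular, for all real $t_1,\dots,t_k,s$ and all $H>0$,
\begin{equation}\label{eq:ET}
  \sum_{\nu\le k}\psi(t_\nu+s)\ll\frac kH
  +\sum_{1\le h\le H}\frac1h\Big|\sum_{\nu\le k}e(ht_\nu)\Big|.
\end{equation}

For the next two lemmas let $f$ be a profile of size $N$, and put
$L=x/\sqrt\pi+y\sqrt\pi/2\asymp N$. For $\iota\in\{0,1\}$ we have
$f_{2m+\iota}=\phi(m)$, where $\phi(z)=xc(z)+\frac\pi2y\,c(z+\iota-\frac12)$. By
\eqref{eq:stirling},
\begin{equation}\label{eq:phi}
  \phi(z)=L(z+\gamma)^{-1/2}\big(1+O(|z|^{-2})\big)\qquad(\operatorname{Re}z\ge2),
\end{equation}
where $\gamma$ is the mean of $\frac14$ and $\iota-\frac14$ with weights
$x/\sqrt\pi$ and $y\sqrt\pi/2$. By Cauchy's estimates, each derivative of $\phi$
at a large real $t$ is $1+O(1/t)$ times that of $Lt^{-1/2}$.

\begin{lemma}[Direct bounds]\label{lem:direct}
Let $1\le T\ll N$, let $A\subseteq[T,2T]$ be a progression, and let $h\ge1$. For
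every exponent pair $(\kappa,\lambda)$,
\begin{equation}\label{eq:expsum}
  \sum_{n\in A}e(hf_n)\ll(hNT^{-3/2})^\kappa T^\lambda+\frac{T^{3/2}}{hN}.
\end{equation}
There is a constant $\eta_1>0$ such that the first term can be omitted when
$h\le\eta_1T^{3/2}/N$. If $(\kappa,\kappa+\frac12)$ is an exponent pair with
$\kappa>0$, then
\begin{equation}\label{eq:direct}
  T^{-1/2}D_f([T,2T])\ll\min\big(N^{\kappa/(1+\kappa)},\,(N/T)^{1/3}\big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $T$ is large. The assertions about \eqref{eq:expsum} then
follow from the derivative estimates for $\phi$, with $\sigma=\frac32$. Inserting
\eqref{eq:expsum} in \eqref{eq:ET} gives, for $\kappa>0$,
\[
  D_f([T,2T])\ll T/H+(HNT^{-3/2})^\kappa T^\lambda+T^{3/2}/N.
\]
The last term is $O(\sqrt T)$. For the first bound in \eqref{eq:direct} take
$\lambda=\kappa+\frac12$ and $H=\sqrt T\,N^{-\kappa/(1+\kappa)}$. For the second
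take the pair $(\frac12,\frac12)$ and $H=\sqrt T\,(T/N)^{1/3}$.
\end{proof}

Beyond $T=N^{2/3}$ the graph of $\phi$ has small slope, and it is better to count
the lattice points under it along the other axis. This is a familiar device in
lattice point theory; see for example \cite{Kratzel}.

\begin{lemma}[Dual bound]\label{lem:dual}
Let $N^{2/3}\ll T\ll N$, $K=N/\sqrt T$ and $|s|\le\frac12$. For each progression
$A\subseteq[T,2T]$ there is an interval $A^*$ of integers $k\asymp K$ such that,
for all $H>0$,
\begin{equation}\label{eq:dual}
  \sum_{n\in A}\psi(f_n+s)\ll\frac{T^{3/2}}N+\frac KH+\sum_{1\le h\le H}\frac1h
  \Big|\sum_{k\in A^*}e\Big(\frac{hL^2}{(k-s-\frac12)^2}\Big)\Big|.
\end{equation}
Consequently
\begin{equation}\label{eq:dualD}
  T^{-1/2}D_f([T,2T])\ll T/N+(N^8/T^9)^{1/14}.
\end{equation}
\end{lemma}

\begin{proof}
Write $A=\{2m+\iota:m_1\le m\le m_2\}$. Put $F=\phi+s+\frac12$ and
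$\tilde\psi(t)=\psi(t-\frac12)=\floor t-t+\frac12$. On $[m_1,m_2]$ the function
$F$ is decreasing and convex, with $|F'|\asymp N/T^{3/2}\ll1$. Let $G$ be its
inverse, let $A^*$ consist of the integers in $(F(m_2),F(m_1)]$, and put
$d=F(m_1)-F(m_2)$. Since
$\floor{F(t)}=\floor{F(m_2)}+\#\{k\in A^*:t\le G(k)\}$, we have
\[
  \sum_{m_1<m\le m_2}\floor{F(m)}-\int_{m_1}^{m_2}\floor{F(t)}dt
  =\sum_{k\in A^*}\big(\floor{G(k)}-G(k)\big)
  =\sum_{k\in A^*}\tilde\psi(G(k))-\frac d2+O(1).
\]
By the trapezoidal rule, the same difference with $F$ in place of $\floor F$ is
$-d/2+O(1)$. By the second mean value theorem,
$\int_{m_1}^{m_2}\tilde\psi(F(t))\,dt\ll T^{3/2}/N$. Subtracting, we obtain
\[
  \sum_{n\in A}\psi(f_n+s)=\sum_{k\in A^*}\tilde\psi(G(k))+O(T^{3/2}/N).
\]
By \eqref{eq:phi}, $G(k)=L^2/(k-s-\frac12)^2-\gamma+O(1/T)$. In bounding the last
sum from above or from below, \eqref{eq:mono} lets us replace this $O(1/T)$ by a
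quantity independent of $k$, at a cost $O(K/T)=O(1)$. Then \eqref{eq:ET} gives
\eqref{eq:dual}.

The pair $(\frac16,\frac23)$, with $\sigma=3$, bounds the inner sum in
\eqref{eq:dual} by $O((hN^2K)^{1/6})$, because $K^3\ll N^2$. With
$H=(K^5/N^2)^{1/7}$, the right side of \eqref{eq:dual} is
$\ll T^{3/2}/N+(NK)^{2/7}$. This is \eqref{eq:dualD}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ranges $a\le n\le 2a-1$ with $a=2^r+1$, $r\ge1$, join end to end. By
Lemma~\ref{lem:restart} and \eqref{eq:direct}, $\Lambda_n$ changes by
$O(N^{\kappa/(1+\kappa)})$ on each such range with $a\le N$. Also
$\Lambda_3-\Lambda_0=O(1)$. So \eqref{eq:formula} gives
$E_{i,j}\ll N^{\kappa/(1+\kappa)}\log N$. With Bourgain's pair this is
$E_{i,j}\ll N^{13/97+\eps}$, and squaring $L_{i,j}+E_{i,j}$ gives \eqref{eq:main}.
\end{proof}

The right side of \eqref{eq:dualD} has a bounded sum over dyadic $T$ with
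$N^{8/9}\ll T\le N$. The same argument therefore shortens \eqref{eq:formula} to
\begin{equation}\label{eq:short}
  E_{i,j}=\sum_{n<Z}\frac{\delta_n}{\sqrt{8n}}+O(1)\qquad(N^{8/9}\ll Z\le N).
\end{equation}

\section{Mean values along a segment}\label{sec:mean}

Let $Q$ be a large real number. A \emph{segment} is a set of cells in which one
index, denoted by $t$, runs through the integers of $[Q,2Q)$, while the other is
fixed in $[0,2Q)$. We write $\norm{\cdot}_p$ for the $L^p$ norm with respect to
the uniform probability measure on a segment. All estimates are uniform in the
segment.

From now on $f$ is the profile of the cell, which has size $N\asymp Q$, and
$D=D_f$. We have
\begin{equation}\label{eq:freq}
  f_n=t\xi_n+\mu_n,\qquad
  \xi_n=\frac{C}{\sqrt{r_n}}\Big(1-\frac1{4r_n^2}+O(n^{-3})\Big),
\end{equation}
with $\mu_n$ independent of $t$. Here $(\xi_n,r_n,C)$ is
$(\beta_n,p_n,2/\sqrt\pi)$ along a row and $(\omega_n,q_n,\sqrt\pi)$ along a
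column. Each value of $r_n$ is taken at most twice, and it determines $\xi_n$.
Distinct values of $\xi_n$ with $n\asymp T$ differ by $\gg T^{-3/2}$. We consider
only $1\le T\ll Q^{8/9}$, and set
\[
  B=\min(\sqrt T,\,Q/T),\qquad\text{so that}\quad B\gg T^{1/8}
  \quad\text{and}\quad 1+T^{3/2}/Q\asymp\sqrt T/B.
\]

We need three standard facts. First, Gallagher's inequality \cite{Gallagher}
$|F(t)|^2\le\int_t^{t+1}(|F|^2+2|FF'|)$ gives, for continuously differentiable $F$,
\begin{equation}\label{eq:gallagher}
  \norm F_2^2\ll\frac1Q\int_Q^{2Q+1}\big(|F|^2+|FF'|\big).
\end{equation}
Second, on any interval $I$ of length $O(Z)$, majorisation by Fej\'er kernels gives
\begin{equation}\label{eq:fejer}
  \frac1Z\int_I\Big|\sum_\nu a_\nu e(\theta_\nu t)\Big|^2dt
  \ll\sum_{|\theta_\nu-\theta_{\nu'}|\le1/Z}|a_\nu a_{\nu'}|
\end{equation}
for real $\theta_\nu$. With the Cauchy--Schwarz inequality, these two imply
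\begin{equation}\label{eq:sieve}
  \Big\|\sum_\nu a_\nu e(\theta_\nu t)\Big\|_2^2
  \ll\big(1+\max_\nu|\theta_\nu|\big)
  \sum_{|\theta_\nu-\theta_{\nu'}|\le1/Q}|a_\nu a_{\nu'}|.
\end{equation}
The third fact is \emph{completion}. For functions $z_1,\dots,z_k$ on the segment
and $p\ge1$, the maximum of $|\sum_{\nu\in I}z_\nu|$ over intervals $I$ has $L^p$
norm $\ll\log(2k)\sup_\alpha\|\sum_\nu e(\alpha\nu)z_\nu\|_p$. This follows from
Fourier inversion and Minkowski's inequality.

We also use a theorem of Robert and Sargos \cite[Theorem~2]{RS}. For fixed real
$\alpha\ne0,1$, any integer $Z\ge2$ and any $\eta>0$, the number of integer
quadruples in $(Z,2Z]$ with
\begin{equation}\label{eq:RS}
  |m_1^\alpha+m_2^\alpha-m_3^\alpha-m_4^\alpha|\le\eta Z^\alpha
  \qquad\text{is}\qquad O_{\alpha,\eps}\big(Z^\eps(Z^2+\eta Z^4)\big).
\end{equation}

\begin{lemma}[Moments of the discrepancy]\label{lem:moments}
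If $I\subseteq[T,2T]$ is an interval containing $|I|$ integers, then
\[
  \norm{D(I)}_2\ll|I|^{1/2}\log^22T+\sqrt T/B,\qquad
  \norm{D(I)}_4\ll\sqrt T\,B^{1/3}.
\]
\end{lemma}

\begin{proof}
Let $\Sigma_h$ be the maximum of $|\sum_{n\in A}e(hf_n)|$ over progressions
$A\subseteq I$. We apply \eqref{eq:ET} with $H=\sqrt T$. Its first term is
$\ll|I|^{1/2}$. For $h\le\eta_1T^{3/2}/Q$, Lemma~\ref{lem:direct} (with $Q$ in
place of $N$) gives $\Sigma_h\ll T^{3/2}/(hQ)$, so these $h$ contribute
$O(\sqrt T/B)$.

For the other $h\le\sqrt T$, the frequencies $h\xi_n$ are bounded, and distinct
ones differ by $\gg1/Q$. So \eqref{eq:sieve} and completion give
$\norm{\Sigma_h}_2\ll|I|^{1/2}\log2T$. This proves the first estimate.

For the same $h$ put $\Phi=hQ/\sqrt T\gg T$. The pair $(\frac12,\frac12)$ in
\eqref{eq:expsum} gives $\Sigma_h\ll\Phi^{1/2}$, and hence
$\norm{\Sigma_h}_4^4\ll\Phi T\log^22T$. On the other hand, by \eqref{eq:freq}, the
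inequality $h|\xi_{n_1}+\xi_{n_2}-\xi_{n_3}-\xi_{n_4}|\le1/Q$ implies
\[
  \big|r_{n_1}^{-1/2}+r_{n_2}^{-1/2}-r_{n_3}^{-1/2}-r_{n_4}^{-1/2}\big|
  \ll(\Phi^{-1}+T^{-2})\,T^{-1/2}.
\]
After discarding $O(1)$ terms of the exponential sum, all $r_n$ lie in $(Z,2Z]$
with $Z=\floor{2T}$. Apply \eqref{eq:sieve} to the square of the completed sum and
use \eqref{eq:RS}. This gives $\norm{\Sigma_h}_4^4\ll T^\eps(T^2+T^4/\Phi)$.

The smaller of these two bounds is $\ll T^{5/2+\eps}$. Thus
$\norm{D(I)}_4\ll T^{5/8+\eps}\ll\sqrt T\,(\sqrt T)^{1/3}$. Since also
$D(I)\ll\sqrt T\,(Q/T)^{1/3}$ by \eqref{eq:direct}, the second estimate follows.
\end{proof}

The next count is a variant of a spacing lemma of Fouvry and Iwaniec \cite{FI}. We
need it without a logarithmic loss, which is possible because our exponent is
$-\frac12$.

\begin{lemma}[Spacing]\label{lem:spacing}
Let $1\le H\le T$. The number of quadruples with $h,h'\in[H,2H)$ and
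$n,n'\asymp T$ such that $|h\xi_n-h'\xi_{n'}|\le1/Q$ is
$\ll H(T+H^2)\sqrt T/B$. Consequently, for constants $|a_{h,n}|\le1$,
\begin{equation}\label{eq:bilinear}
  \Big\|\sum_{h\sim H}\sum_{n\sim T}a_{h,n}e(hf_n)\Big\|_2^2
  \ll\Big(1+\frac H{\sqrt T}\Big)^3\frac{HT^{3/2}}B.
\end{equation}
\end{lemma}

\begin{proof}
Write $r=r_n$ and $r'=r_{n'}$. By \eqref{eq:freq},
$|h/\sqrt r-h'/\sqrt{r'}|\ll1/Q+HT^{-5/2}$. Multiplying by
$rr'(h/\sqrt r+h'/\sqrt{r'})\asymp HT^{3/2}$, we get
\[
  |h^2r'-h'^2r|\ll HT^{3/2}/Q+H^2/T\ll W:=H\sqrt T/B.
\]
There are $O(H^2/d^2)$ pairs $h,h'$ with greatest common divisor $d$. For such a
pair, $h^2r'-h'^2r$ is a multiple of $d^2$, so it has $O(1+W/d^2)$ possible values.
Each value fixes $r$ modulo $(h/d)^2$, and so comes from $O(1+Td^2/H^2)$ pairs
$r,r'$. The total is
\[
  \ll\sum_{d<2H}\Big(1+\frac W{d^2}\Big)\Big(\frac{H^2}{d^2}+T\Big)\ll W(H^2+T).
\]
Now \eqref{eq:bilinear} follows from \eqref{eq:sieve}, as $h\xi_n\ll H/\sqrt T$.
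\end{proof}

\section{Removing the feedback}\label{sec:feedback}

Let $P_n=U_n-nf_n$, so that $\delta_n=\psi(f_n+P_n/n)$, and let
$\Pi(u)=\max_{1\le n\le u}|P_n|$. We show that the shift $P_n/n$ may be dropped in
mean square. The first step is to see that it is usually small.

\begin{lemma}\label{lem:Pi}
For $1\le u\ll Q^{8/9}$ we have $\norm{\Pi(u)}_2\ll u^{1/2+\eps}$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,\frac12)$ so small that
$(1-\eta/2-\eta^2)^{-1}\le(1+\eta)^{1/2+\eps}$. Put $a=\floor u-1$ and
$b=\floor{(1+\eta)u}$. If $u\ge u_0(\eta)$, then $(b-a)/(2a)\le\eta/2+\eta^2$, and
\eqref{eq:absorb} gives
\[
  \Pi((1+\eta)u)\le(1+\eta)^{1/2+\eps}\big(\Pi(u)+D([a,b])\big).
\]
By Lemma~\ref{lem:moments}, the quantity $u^{-1/2-\eps}\norm{\Pi(u)}_2$ therefore
increases by $O(u^{-\eps}\log^2u)$ when $u$ is multiplied by $1+\eta$. These
increases have a bounded sum. Finally $\Pi(u_0)\ll1$, because
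$P_{n+1}=P_{n-1}+P_n/n+\delta_n$ with $P_0=P_1=0$.
\end{proof}

Define
\[
  \Psi_T=\sum_{n\sim T}\frac{\psi(f_n)}{\sqrt n},\qquad
  \psi_H(t)=\sum_{1\le h<H}\frac{(-1)^h\sin2\pi ht}{\pi h}.
\]

\begin{proposition}\label{prop:feedback}
If $T\ll Q^{8/9}$ is a power of $2$, then
\[
  \Big\|\sum_{n\sim T}\frac{\delta_n}{\sqrt n}-\Psi_T\Big\|_2\ll T^{-1/600},\qquad
  \Big\|\Psi_T-\sum_{n\sim T}\frac{\psi_{\sqrt T}(f_n)}{\sqrt n}\Big\|_2
  \ll T^{-1/600}.
\]
\end{proposition}

\begin{proof}
We may assume that $T$ is large. Put $R=\lceil B^{1/36}\rceil\gg T^{1/288}$,
$J=\lceil R\sqrt T\rceil\le T$ and $\Pi=\Pi(2T)$. Divide $[T,2T)$ into $R$
intervals $I$, each containing $\asymp T/R$ integers, and divide each $I$ into two
progressions $A$. For the first estimate it suffices to show that
\begin{equation}\label{eq:goal}
  \Big\|\sum_{n\in A}\frac{\delta_n-\psi(f_n)}{\sqrt n}\Big\|_2\ll T^\eps R^{-3/2}
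\end{equation}
for each $A$, since the $2R$ progressions then contribute $\ll T^{\eps-1/576}$.

\emph{Step 1 (freezing the shift).}
Put $Z(s)=\sum_{n\in A}n^{-1/2}\psi(f_n+s)$. By \eqref{eq:osc}, the largest and
smallest values of $P_n/n$ on $A$ differ by $\ll(D(I)+\Pi/R)/T$. Applying
\eqref{eq:mono} with these two values, we find
\[
  \Big|\sum_{n\in A}\frac{\delta_n-\psi(f_n)}{\sqrt n}\Big|
  \le\sup_{|s|\le\Pi/T}|Z(s)-Z(0)|+O\Big(\frac{D(I)+\Pi/R}{R\sqrt T}\Big).
\]
By Lemmas~\ref{lem:moments} and~\ref{lem:Pi}, the last term has $L^2$ norm
$\ll T^\eps R^{-3/2}$.

\emph{Step 2 (cells with a large shift).}
By Lemma~\ref{lem:Pi}, the proportion of cells with $\Pi>B^{5/6}\sqrt T$ is
$\ll T^\eps B^{-5/3}$. Partial summation gives $Z(s)\ll D(I)/\sqrt T$ for all $s$.
By H\"older's inequality and the fourth moment in Lemma~\ref{lem:moments}, the
supremum restricted to these cells has $L^2$ norm
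\[
  \ll B^{1/3}\cdot T^\eps B^{-5/12}=T^\eps B^{-1/12}\ll T^\eps R^{-3}.
\]

\emph{Step 3 (the other cells).}
Here only $|s|\le s_0:=B^{5/6}/\sqrt T$ occurs. Define $Z^*$ and $Z^\chi$ like $Z$,
with $\psi^*_J$ and $\chi_J$ in place of $\psi$. By \eqref{eq:vaaler},
\begin{equation}\label{eq:three}
  |Z(s)-Z(0)|\le|Z^*(s)-Z^*(0)|+|Z^\chi(s)-Z^\chi(0)|+2Z^\chi(0).
\end{equation}
The constant term of $\chi_J$ contributes $\ll|A|/(J\sqrt T)\ll R^{-2}$. The
remaining terms of $Z^*$ and $Z^\chi$ split into $O(\log T)$ sums
\[
  F(s)=\sum_{h\sim H}\alpha_he(hs)\sum_{n\in A}\frac{e(hf_n)}{\sqrt n},
  \qquad H\le J,\quad\alpha_h\ll1/H,
\]
and their complex conjugates. For each fixed $s$, \eqref{eq:bilinear} gives
\[
  \norm{F(s)}_2^2\ll\frac{R^3\sqrt T}{HB},\qquad
  \norm{F'(s)}_2^2\ll\frac{R^3H\sqrt T}B.
\]
For $|s|\le s_0$ we have
$|F(s)-F(0)|^2\le2\int_{-s_0}^{s_0}|F(u)-F(0)|\,|F'(u)|\,du$. Averaging over the
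segment and using the Cauchy--Schwarz inequality,
\[
  \Big\|\sup_{|s|\le s_0}|F(s)-F(0)|\Big\|_2^2\ll\frac{s_0R^3\sqrt T}B
  =R^3B^{-1/6}\ll R^{-3}.
\]
This bounds the first two terms of \eqref{eq:three}. For the third we have
$\alpha_h\ll1/\sqrt T$, and under that condition \eqref{eq:bilinear} gives
\begin{equation}\label{eq:smallcoef}
  \norm{F(0)}_2^2\ll\frac{R^3H}{\sqrt T\,B}\ll\frac{R^4}B\ll R^{-32}.
\end{equation}
This proves \eqref{eq:goal}.

\emph{Step 4 (the second estimate).}
By \eqref{eq:vaaler}, the difference to be estimated is at most
\[
  \Big|\sum_{n\sim T}\frac{(\psi_J^*-\psi_{\sqrt T})(f_n)}{\sqrt n}\Big|
  +\sum_{n\sim T}\frac{\chi_J(f_n)}{\sqrt n}
\]
in absolute value. The constant term of $\chi_J$ contributes $O(1/R)$. All other
coefficients are $O(1/\sqrt T)$, and \eqref{eq:smallcoef} remains valid with
$[T,2T)$ in place of $A$. So the norm is $\ll1/R+R^{-16}\log T\ll T^{-1/288}$.
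\end{proof}

\section{Proof of the mean square law}\label{sec:variance}

Let $T_0$ be a power of $2$ with $T_0\asymp Q^{2/3}/\log Q$. We first reduce to
the terms $n<T_0$ and to a fixed number of harmonics.

\begin{lemma}[Truncation]\label{lem:truncate}
Fix a power of two $H_0$ and an integer $n_0\ge1$, and put
\[
  E^*=\sum_{n_0\le n<T_0}\frac{\psi_{H_0}(f_n)}{\sqrt{8n}}.
\]
If $Q$ is large in terms of $H_0$ and $n_0$, then
$\norm{E_{i,j}-E^*}_2\ll\sqrt{(\log Q)/H_0}$ on every segment, with an absolute
implied constant.
\end{lemma}

\begin{proof}
By \eqref{eq:short} and Proposition~\ref{prop:feedback}, the difference
$\sqrt8\,E_{i,j}-\sum_T\Psi_T$ has bounded $L^2$ norm, where $T$ runs over the
powers of $2$ up to $Q^{8/9}$. We split these into three ranges.

\emph{The range $T\ge Q^{2/3}\log^4Q$.}
We use \eqref{eq:dual} with $s=0$, $L=L_{i,j}$ and $K=Q/\sqrt T\le Q^{2/3}$. For
constants $|a_k|\le1$ consider
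\[
  F(t)=\sum_{k\asymp K}a_k\,e\big(hL^2/(k-\tfrac12)^2\big).
\]
The variable $u=L^2$ satisfies $u\asymp Q^2$ and $du/dt\asymp Q$. The frequencies
$h/(k-\frac12)^2$ differ by $\gg K^{-3}\ge Q^{-2}$. So \eqref{eq:fejer}, in the
variable $u$, bounds the mean squares of $F$ and $F'$ over $[Q,2Q+1]$ by $O(K)$
and $O(K(hQ/K^2)^2)$. By \eqref{eq:gallagher}, $\norm F_2^2\ll K+h\sqrt T$.

Completion removes the dependence of $A^*$ on the cell and on $A$. With partial
summation and $H=K^{2/3}T^{-1/6}$ we obtain
\[
  \norm{\Psi_T}_2\ll\frac TQ
  +\frac{K/H+(K^{1/2}+H^{1/2}T^{1/4})\log^2Q}{\sqrt T}
  \ll\frac TQ+\Big(\frac Q{T^{3/2}}\Big)^{1/3}\log^2Q.
\]
The sum of this over the range is $O(1)$.

In the other two ranges, Proposition~\ref{prop:feedback} lets us replace $\Psi_T$
by $\pi^{-1}\operatorname{Im}\sum_H\Theta(H,T)$, with total error $O(1)$ in norm.
Here $H$ runs over the powers of $2$ below $\sqrt T$, and
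\[
  \Theta(H,T)=\sum_{\substack{h\sim H\\ h<\sqrt T}}\ \sum_{n\sim T}
  \frac{(-1)^he(hf_n)}{h\sqrt n}.
\]

\emph{The range $T_0\le T<Q^{2/3}\log^4Q$.}
If $2H\le\eta_1T^{3/2}/Q$, then $\Theta(H,T)\ll T/(QH)$ by
Lemma~\ref{lem:direct}. For the other $H$ we use \eqref{eq:bilinear}, which gives
$\norm{\Theta(H,T)}_2^2\ll(1+T^{3/2}/Q)/H$. Hence $\sum_H\norm{\Theta(H,T)}_2\ll1$,
and the whole range contributes $O(\log\log Q)$.

\emph{The range $T<T_0$.}
Fix $H$ and apply \eqref{eq:sieve} to the sum of $\Theta(H,T)$ over $H^2<T<T_0$.
The frequencies $h\xi_n$ are $\ll1$ and $\gg Q^{-1/3}$. Two of them can therefore
be within $1/Q$ of each other only if $n\asymp n'$. Since $B=\sqrt T$ in this
range, Lemma~\ref{lem:spacing} gives
\[
  \Big\|\sum_{H^2<T<T_0}\Theta(H,T)\Big\|_2^2
  \ll\sum_{H^2<T<T_0}\frac{HT}{H^2T}\ll\frac{\log Q}H.
\]
So all $H\ge H_0$ together contribute $\ll\sqrt{(\log Q)/H_0}$. The terms with
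$H<H_0$ give $\sqrt8\,E^*+O_{H_0,n_0}(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Fix $H_0$, and fix $n_0$ large in terms of $H_0$. In Steps 1--3, implied constants
may depend on both. We have
\begin{equation}\label{eq:expand}
  (E^*)^2=\frac1{16\pi^2}\sum_{h,h'<H_0}\frac{(-1)^{h+h'}}{hh'}
  \sum_{n_0\le n,n'<T_0}
  \frac{\cos2\pi(hf_n-h'f_{n'})-\cos2\pi(hf_n+h'f_{n'})}{\sqrt{nn'}}.
\end{equation}

\emph{Step 1 (only resonant terms survive).}
Average \eqref{eq:expand} over $\asymp Q$ consecutive values of one index $t$,
keeping the other fixed. The frequencies $\theta=h\xi_n\pm h'\xi_{n'}$ satisfy
$|\theta|\le\frac12$, so the corresponding cosine has mean $O(1/(Q|\theta|))$. For
the plus sign $\theta\gg(nn')^{-1/4}$, and these terms total $O(T_0^{3/2}/Q)=o(1)$.

For the minus sign suppose, by symmetry, that $n\le n'$. By \eqref{eq:freq},
\begin{equation}\label{eq:diff}
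  |h\xi_n-h'\xi_{n'}|\asymp
  \frac{|h^2\xi_{n'}^{-2}-h'^2\xi_n^{-2}|}{n'\sqrt n},\qquad
  C^2\xi_n^{-2}=r_n+\frac1{2r_n}+O(n^{-2}).
\end{equation}
Call the term \emph{resonant} if the integer $\ell=h^2r_{n'}-h'^2r_n$ is zero. If
$\ell\ne0$, then $|\theta|\gg|\ell|/(n'\sqrt n)$, because $n_0$ is large. For given
$h,h',n'$, each $\ell$ arises from at most two $n$. So the nonresonant terms total
\[
  \ll\sum_{n'<T_0}\ \sum_{1\le|\ell|\ll T_0}\frac{\sqrt{n'}}{Q|\ell|}
  \ll\frac{T_0^{3/2}\log Q}Q=o(1).
\]

\emph{Step 2 (the whole array).}
The set $[0,2Q)^2\setminus[0,Q)^2$ consists of three squares of side $Q$. On each
square Step~1 applies in both directions. We therefore need only the terms with
both $h^2p_{n'}=h'^2p_n$ and $h^2q_{n'}=h'^2q_n$. For these,
$p_n/q_n=p_{n'}/q_{n'}$. Both fractions are reduced and $p_n+q_n=4n$, so $n=n'$ and
$h=h'$. Since $\log T_0\sim\frac23\log Q$, the mean of $(E^*)^2$ on the square is
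$(v(H_0)+o(1))\log Q$, where
\[
  v(H_0)=\frac1{16\pi^2}\cdot\frac23\sum_{h<H_0}\frac1{h^2}
  \longrightarrow\frac1{144}\qquad(H_0\to\infty).
\]

\emph{Step 3 (a fixed row or column).}
Now average over the segment $Q\le t<2Q$ of a fixed row or column, on which the
constants may also depend. Then $\mu_n\ll n^{-1/2}$ in \eqref{eq:freq}.

Write $h=da$ and $h'=db$ with $\gcd(a,b)=1$. A term is resonant exactly when
$r_n=a^2u$ and $r_{n'}=b^2u$ for an integer $u$. This forces $a$ and $b$ to be odd,
so $(-1)^{h+h'}=1$. It also forces $u\equiv1\pmod4$ on a row, and $u\equiv3\pmod4$
on a column. Apart from $O(1)$ values at the ends of the range, each such $u$ gives
four pairs $(n,n')$, all with $\sqrt{nn'}=\frac12abu+O(1)$. So the resonant terms
contribute
\begin{equation}\label{eq:resonant}
  \frac8{ab}\sum_u\frac{\tau(u)}u+O(1)
\end{equation}
to the mean of the inner sum in \eqref{eq:expand}. Here $u$ runs over one class
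modulo $4$, from a constant up to a bound $\asymp T_0$, and $\tau(u)$ is the mean
of $\cos2\pi(hf_n-h'f_{n'})$ over the segment and the four pairs.

If $a=b=1$, then $\theta=0$ and $\tau(u)=1+O(u^{-1/2})$. So \eqref{eq:resonant} is
asymptotic to $2\cdot\frac23\log Q$. If $a\ne b$, then \eqref{eq:diff} gives
\[
  C^2\big(h^2\xi_{n'}^{-2}-h'^2\xi_n^{-2}\big)
  =\frac{d^2}{2u}\Big(\frac{a^2}{b^2}-\frac{b^2}{a^2}\Big)+O(u^{-2}),
\]
so that $|\theta|\asymp u^{-5/2}$. Hence $\tau(u)\ll u^{5/2}/Q$ for $u\le Q^{2/5}$,
while $\tau(u)=1+O(Qu^{-5/2}+u^{-1/2})$ for $u>Q^{2/5}$. In this case
\eqref{eq:resonant} is asymptotic to
\[
  \frac2{ab}\Big(\frac23-\frac25\Big)\log Q=\frac8{15ab}\log Q.
\]
The sum of $(ab)^{-2}$ over all coprime odd $a,b\ge1$ is
$(\pi^2/8)^2/(\pi^4/96)=\frac32$, and the pairs with $a\ne b$ account for $\frac12$
of it. So the mean of $(E^*)^2$ is $(v(H_0)+o(1))\log Q$, where now
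\[
  v(H_0)\longrightarrow\frac1{16\pi^2}\sum_{d\ge1}\frac1{d^2}
  \Big(\frac43+\frac8{15}\cdot\frac12\Big)
  =\frac1{96}\cdot\frac85=\frac1{60}\qquad(H_0\to\infty).
\]

\emph{Step 4 (conclusion).}
Each square in Step~2 is a disjoint union of segments, so
Lemma~\ref{lem:truncate} applies in both settings. It shows that the root mean
square of $E_{i,j}$ is
\[
  \big(\sqrt{v(H_0)}+O(H_0^{-1/2})+o(1)\big)\sqrt{\log Q},
\]
with an absolute implied constant. Let $Q\to\infty$ and then $H_0\to\infty$. The
mean of $E_{i,j}^2$ is thus asymptotic to $\frac1{144}\log Q$ on
$[0,2Q)^2\setminus[0,Q)^2$, and to $\frac1{60}\log Q$ on the part $Q\le t<2Q$ of a
fixed row or column. Applying this with $Q/2,Q/4,\dots$ in place of $Q$ and adding
gives \eqref{eq:bulk} and \eqref{eq:edge}.
\end{proof}

\section{The edges and the contours}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:false}]
By \eqref{eq:edge}, along every row and every column,
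\begin{equation}\label{eq:limsup}
  \limsup_{N\to\infty}\frac{|E_{i,j}|}{\sqrt{\log N}}\ge\frac1{\sqrt{60}}.
\end{equation}
On row $0$ we have $L_{0,n-1}=n/\sqrt\pi$. Since $E_{0,n-1}=o(n)$ by
Theorem~\ref{thm:main}, it follows that
$\Tar_n-n^2/\pi=(2/\sqrt\pi+o(1))\,nE_{0,n-1}$. Now use \eqref{eq:limsup}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:contour}]
By Theorem~\ref{thm:main}, a cell with $\Tar_{i,j}\le V$ or $L_{i,j}\le\sqrt V$
has $N\ll\sqrt V$, and hence $E_{i,j}\ll V^{13/194+\eps}$. This gives both
inclusions with $\Delta\ll V^{13/194+\eps}$.

Conversely, let $M=\Tar_{i,j}\ge2$. The inclusions for $V=M$ and $V=M-1$ give
\[
  \sqrt{M-1}-\Delta(M-1)\le L_{i,j}\le\sqrt M+\Delta(M).
\]
So $|E_{i,j}|\le1+\max(\Delta(M-1),\Delta(M))$. As $\log M\sim2\log N$, the lower
bound follows from \eqref{eq:limsup}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection*{The numerical evidence}
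The growth in Theorem~\ref{thm:square} is very slow. The exhaustive computation in
\cite{Li} covers $N\le1500$. At $Q=1500$ our main terms correspond to a root mean
square of about $0.23$ over the array and $0.35$ on an edge, and these figures
double only when $Q$ is raised to the fourth power. This explains why $E_{i,j}$
appeared to be bounded. The larger edge constant is also consistent with Li's
observation that the extreme values lie near the edges.

\subsection*{The maximal order}
A gap remains between the lower bound $\sqrt{\log N}$ and the upper bound
$N^{13/97+\eps}$ for the largest values of $|E_{i,j}|$. By the $B$-process and
convexity \cite[Ch.~3]{GK}, every exponent pair $(k,l)$ yields the pair
$(\kappa,\kappa+\frac12)$ with $\kappa=\frac12(k+l)-\frac14$. So any exponent pair
with $k+l<\frac{17}{21}$ improves \eqref{eq:main}. This is the same condition
under which a pair improves on the exponent $\frac{13}{84}$ for the Riemann zeta
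function on the critical line. We do not know how to prove $E_{i,j}\ll N^\eps$
unconditionally.

\subsection*{The limiting distribution}
Lemma~\ref{lem:truncate} suggests that $12E_{i,j}/\sqrt{\log N}$ has a standard
normal limiting distribution over the array. Our higher moment bounds are too weak
to prove this, and we leave it as a question.

\end{document}
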